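\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{center}
{\large\bf The critical point and the strong-coupling phase of the scalar Yukawa model without the massless integration approximation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small {\bf Abstract.} The two-particle approximation to the Schwinger-Dyson equations of the four-dimensional model $g\phi^*\phi\chi$ is a pair of nonlinear integral equations for the propagators. Their ultraviolet behavior has so far been found by dropping the mass in the kernel and linearizing. We treat the equations rigorously, with the massive kernel. For equal masses there is a critical coupling with $72\pi^2m^2<g_c^2<96\pi^2m^2$, more than twice the massless-kernel value $32\pi^2m^2$. A solution with a K\"all\'en-Lehmann representation exists if and only if $g\le g_c$, and it is unique. It falls as $1/p^2$ below $g_c$ and as $2\sqrt3\,\pi/(g_cp)$ at $g_c$. Positive, asymptotically constant solutions are constructed on an interval immediately above $g_c$ and for all sufficiently large $g$. For unequal masses the asymptotically constant phase reported earlier does not exist, with either kernel.}

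\section{Introduction}

A truncation of the Schwinger-Dyson equations (SDEs) gives a closed set of nonlinear integral equations. Analytic work on such a set usually needs further simplifications, and one must then ask which of the conclusions belong to the truncation itself. The question is pressing when the conclusion is a phase transition.

We consider this question for the scalar Yukawa model, in which a complex field $\phi$ (phion, mass $m$) interacts with a real field $\chi$ (chion, mass $\mu$). Rochev \cite{R13} derived the two-particle approximation for this model. He studied it after replacing the undressed line in the loops by $1/p^2$, which reduces the system to ordinary differential equations. For $\mu=m$ he found propagators that behave as $1/p^2$, as $1/p$ and as a constant for $g^2$ below, at and above $32\pi^2m^2$. The last two regimes were supported by linearization about particular solutions, and the equality of the two propagators was assumed. A constant regime at strong coupling was also reported for $\mu\ne m$.

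The same differential equation was later obtained in a large-$N$ model with a massless chion, where its linearized solution has a shell structure in coordinate space \cite{R18}. Related equations with massive dressed lines have been solved numerically \cite{AA,Sauli}. The spectral solutions of \cite{Sauli} break down where a field renormalization constant reaches zero. We know of no earlier existence proof, at or beyond the critical point, for the massive kernel.

Here we keep the mass in the kernel and make no uncontrolled linearization. The equations are then nonlocal. We prove that all three regimes occur for equal masses, and that the transition is continuous. The mass changes both the position of the critical point and the dependence on $g$ at large coupling. For unequal masses we prove that there is no constant regime. What remains unproved is listed in the Conclusions.

Several tools are borrowed. Comparison arguments for concave operators go back to Krasnosel'skii \cite{Kras}. Iteration within the class of Stieltjes functions is familiar from the Dyson equation of random matrix theory \cite{AEK}. The energy method for radial solutions and the contraction method for small solutions are used for nonlinear Helmholtz equations in \cite{MMP,Mandel}.

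Section 2 rewrites the system with a positive kernel and proves a comparison principle. Section 3 treats weak and critical coupling (Results 1 and 2). Section 4 constructs the strong-coupling solutions (Result 3), and section 5 excludes them for unequal masses (Result 4). Section 6 contains the conclusions. The differential equation needed in section 4 is studied in the Appendix.

\section{The two-particle system and its kernel}

\subsection{Preliminaries}

In the two-particle approximation the three-particle function is omitted from the second SDE. After renormalization at zero Euclidean momentum, the phion propagator $\Delta$ and the chion propagator $D$ satisfy \cite{R13}
\begin{equation}
\Delta^{-1}=m^2+p^2-g^2\Sigma_r[D],\qquad D^{-1}=\mu^2+p^2-g^2\Sigma_r[\Delta],
\label{sde}
\end{equation}
where
$$
\Sigma[f](p^2)=\int\frac{d^4q}{(2\pi)^4}\,\frac{f(q^2)}{M^2+(p-q)^2},\qquad
\Sigma_r=\Sigma(p^2)-\Sigma(0)-p^2\Sigma'(0).
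$$
The subtractions are made under the integral, after angular averaging, and all masses are the renormalized ones. The two-particle approximation has $M=m$, and the massless integration approximation has $M=0$. Unless stated otherwise, $M\ge0$ is arbitrary.

We call a solution {\it regular} if $\Delta$ and $D$ are positive and continuous for $p^2\ge0$ and have finite limits as $p^2\to\infty$. This excludes Landau singularities and admits every regime considered in \cite{R13}. We write
$$
x=p^2,\qquad G=\frac{g^2}{16\pi^2},\qquad u=\Delta^{-1},\qquad v=D^{-1}.
$$
Functions of $x$ are also regarded as radial functions on $\mathbb R^4$, with Laplacian $\nabla^2f=4(xf)''$. The letters $c,C$ denote positive constants that may change from line to line, and $f\simeq h$ means $f/h\to1$.

\subsection{The kernel}

Direct differentiation gives
$$
\nabla^2\frac1{M^2+p^2}=-4\pi^2\kappa(p),\qquad
\kappa(p)=\frac{2M^2}{\pi^2(M^2+p^2)^3}.
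$$
Here $\kappa$ is a probability density, which becomes the delta function at $M=0$. Its Fourier transform is
\begin{equation}
\hat\kappa(\xi)=M\xi K_1(M\xi)=\int_0^\infty e^{-y-M^2\xi^2/4y}\,dy .
\label{kappa}
\end{equation}
For bounded $f$ it follows that $g^2(x\Sigma_r)''=-G[\kappa*f-(\kappa*f)(0)]$. Define
$$
Tf(x)=\int_0^x\Big(1-\frac yx\Big)(\kappa*f)(y)\,dy,\qquad
\ell(f)=(Tf)'(0)=\tfrac12(\kappa*f)(0).
$$
Integrating twice, we find that (\ref{sde}) is equivalent to
\begin{gather}
u=m^2+Z_\phi x+G\,T(1/v),\qquad v=\mu^2+Z_\chi x+G\,T(1/u),\label{sys}\\
Z_\phi=1-G\,\ell(1/v),\qquad Z_\chi=1-G\,\ell(1/u).\label{Z}
\end{gather}
Conditions (\ref{Z}) say that $u'(0)=v'(0)=1$. Note that $T1=x/2$, and that $Tf$ is nonnegative and nondecreasing when $f\ge0$.

A Stieltjes function has the form $f=f_\infty+\int_0^\infty d\sigma(s)/(s+x)$ with $f_\infty\ge0$ and $\sigma\ge0$. For $f_\infty=0$ this is the K\"all\'en-Lehmann representation. We use two standard facts \cite[Chs.~2, 6, 7]{SSV}. First, $f\ne0$ is Stieltjes if and only if $1/f$ is a complete Bernstein function, that is, has the form $a+bx+\int x\,d\nu(s)/(s+x)$ with $a,b,\nu\ge0$. Such functions are concave. Second, both classes are convex cones closed under pointwise limits.

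The one-loop integral in Feynman parameters is
\begin{equation}
T_s(x)\equiv T\Big(\frac1{s+x}\Big)=\int_0^1d\alpha\,\log\Big(1+\frac{\alpha(1-\alpha)x}{\alpha s+(1-\alpha)M^2}\Big).
\label{loop}
\end{equation}
Hence $T$ maps bounded Stieltjes functions to complete Bernstein functions. It also follows that $Tf\to\infty$ whenever $f\ge c/(1+x)$.

Finally, every Stieltjes function $f\ne0$ satisfies
\begin{equation}
\kappa*f\simeq f\qquad(x\to\infty).
\label{local}
\end{equation}
Indeed, $f(y)/f(x)$ lies between $1$ and $x/y$. In $\int d^4q\,\kappa(q)f(p-q)/f(p)$, the ratio is therefore $1+O(\eta)$ for $|q|<\eta|p|$. The remaining region contributes at most $C_\eta M^2/p^2$.

\subsection{Comparison of solutions}

For $a,b>0$ and $z_1,z_2,\gamma\ge0$, consider the system
\begin{equation}
u=a+z_1x+\gamma T(1/v),\qquad v=b+z_2x+\gamma T(1/u).
\label{bare}
\end{equation}
Let $(u,v)$ and $(\bar u,\bar v)$ be positive solutions with the same $\gamma$. We show that
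\begin{equation}
a\le\bar a,\ \ z_1\le\bar z_1,\ \ b\ge\bar b,\ \ z_2\ge\bar z_2
\quad\Longrightarrow\quad u\le\bar u,\ \ v\ge\bar v .
\label{comp}
\end{equation}

Since $\kappa*|p|\le|p|+c$, we have $T\sqrt x\le(\frac8{15}\sqrt x+c)\,T1$. For a nonincreasing $f\ge0$, Chebyshev's integral inequality then gives
$$
T(\sqrt x\,f)\le\big(\tfrac8{15}\sqrt x+c\big)\,Tf .
$$
This applies to $f=1/v$ and to $f=1/\bar u$. The functions $e_1=1-\bar u/u$ and $e_2=1-v/\bar v$ are less than $1$, and subtraction of the equations gives
$$
e_1\le\frac{\gamma T(e_2/v)}u,\qquad e_2\le\frac{\gamma T(e_1/\bar u)}{\bar v}.
$$
For $\eta>0$ let $S=\max_{i,x}(e_i-\eta\sqrt x)$. Suppose that $S>0$ and that it is attained by $e_1$ at the point $x$; the case of $e_2$ is the same. Since $\gamma T(1/v)\le u-a$,
$$
S+\eta\sqrt x\le\Big(1-\frac au\Big)\Big(S+\tfrac8{15}\eta\sqrt x+c\eta\Big),
\qquad\mbox{so}\qquad \frac{aS}{u(x)}+\tfrac7{15}\eta\sqrt x\le c\eta .
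$$
Thus $x$ is bounded independently of $\eta$, and $S\le C\eta$. Letting $\eta\to0$ gives $e_1,e_2\le0$, which is (\ref{comp}).

In particular, (\ref{bare}) has at most one positive solution. To construct it, start from $u_0=a+z_1x$ and use the two equations alternately. The $u_n$ increase and are bounded by $a+(z_1+\gamma/2b)x$, while the $v_n$ decrease and are at least $b$. The limits solve (\ref{bare}) and, like all the iterates, are complete Bernstein functions. The derivatives $u',v'$ are bounded locally uniformly in the parameters. Compactness, dominated convergence and uniqueness then show that the solution depends continuously on the parameters.

\section{Weak coupling and the critical point}

\subsection{The spectral branch}

We now find all positive solutions with $Z_\phi,Z_\chi\ge0$. At fixed $M$ the system is symmetric in the two fields, so we may take $\mu\ge m$. The functions $\hat u=u/m^2$ and $\hat v=v/\mu^2$ solve (\ref{bare}) with
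$$
a=b=1,\qquad z_1=Z_\phi/m^2,\qquad z_2=Z_\chi/\mu^2,\qquad \gamma=G/(m^2\mu^2).
$$
Conditions (\ref{Z}) become
\begin{equation}
\Phi_1\equiv z_1+\gamma\ell(1/\hat v)=m^{-2},\qquad
\Phi_2\equiv z_2+\gamma\ell(1/\hat u)=\mu^{-2}.
\label{slopes}
\end{equation}

The comparison principle gives three properties of the continuous functions $\Phi_i(z_1,z_2,\gamma)$.
\begin{enumerate}
\item $\Phi_1$ is strictly increasing in $z_1$, and $\Phi_2$ is nonincreasing in $z_1$.
\item Both are strictly increasing in $\gamma$. Indeed, $(\hat u,\hat v/\gamma)$ solves (\ref{bare}) with coupling $1$ and second inhomogeneous term $(1+z_2x)/\gamma$. So $\gamma/\hat v$ increases with $\gamma$, strictly near $x=0$. This proves the claim for $\Phi_1$, and $\Phi_2$ is symmetric.
\item If $z_1\ge z_2$, comparison with $(\hat v,\hat u)$ gives $\hat u\ge\hat v$ and $\Phi_1\ge\Phi_2$, with equality when $z_1=z_2$. Concavity then gives $\Phi_1\ge\gamma\ell(1/(1+\Phi_1x))$, so $\Phi_1\to\infty$ as $\gamma\to\infty$.
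\end{enumerate}

Fix $z_2\in[0,\mu^{-2}]$. For each $z_1\in[z_2,m^{-2}]$, the first equation in (\ref{slopes}) has a unique root $\gamma(z_1)$, continuous in $z_1$. At $z_1=z_2$ we have $\Phi_2=m^{-2}\ge\mu^{-2}$. At $z_1=m^{-2}$ we have $\gamma=0$ and $\Phi_2=z_2\le\mu^{-2}$. Hence (\ref{slopes}) has a solution, with $z_1>z_2$ if $\mu>m$ and with $z_1=z_2$ if $\mu=m$.

This solution is unique. Let $(z_1,\gamma)$ and $(\bar z_1,\bar\gamma)$ be two solutions with $\bar\gamma>\gamma$. If $\bar z_1\ge z_1$ then $\bar\Phi_1>\Phi_1$, and if $\bar z_1\le z_1$ then $\bar\Phi_2>\Phi_2$. So $\bar\gamma=\gamma$, and property 1 gives $\bar z_1=z_1$. By property 3, $\gamma$ is bounded, so uniqueness also implies continuity in $z_2$.

We obtain one continuous curve of solutions, which we call the spectral branch. Its parameter is the renormalization constant $Z\in[0,1]$ of the heavier field. It starts at $G=0$ for $Z=1$. We define the critical coupling $G_c=g_c^2/16\pi^2$ as the value of $G$ at $Z=0$.

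On this branch $u,v\to\infty$, by the remark after (\ref{loop}). Both propagators therefore have K\"all\'en-Lehmann representations. Conversely, any regular solution with $\Delta,D\to0$ lies on the branch, since then $Z_\phi=\lim u/x\ge0$ and $Z_\chi=\lim v/x\ge0$.

Concavity gives $1/(m^2+x)\le\Delta\le1/m^2$, and similarly for $D$. For $G>0$ neither bound is an identity. At $M=m$ we have $\ell(1/(m^2+x))=1/6m^2$ and $\ell(1)=1/2$. So for any $\mu$, (\ref{Z}) gives
\begin{equation}
G_c>2\min\{m^2,\mu^2\},\qquad G<6m^2\ \mbox{ on the whole branch}\qquad(M=m).
\label{crude}
\end{equation}

\subsection{Asymptotic behavior}

For $Z>0$ both constants are positive. Since $T\Delta$ and $TD$ are $o(x)$,
\begin{equation}
\Delta\simeq\frac1{Z_\phi p^2},\qquad D\simeq\frac1{Z_\chi p^2}.
\label{as1}
\end{equation}
For $Z=0$ and $\mu>m$ we still have $Z_\phi>0$. By (\ref{local}), $T\Delta\simeq Z_\phi^{-1}\log x$, and so
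\begin{equation}
\Delta\simeq\frac1{Z_\phi p^2},\qquad D\simeq\frac{Z_\phi}{G_c\log (p^2/m^2)}.
\label{as2}
\end{equation}
For $\mu<m$ the two fields exchange roles.

For $Z=0$ and $\mu=m$ we have $u=v=m^2+G_cT(1/u)$. By (\ref{local}) and monotonicity, $u\ge cx/u$ at large $x$. Thus $u\ge c\sqrt x$, and the equation then gives $u\le C\sqrt x$. Put $u=(4G_cx/3)^{1/2}y(t)$ with $t=\log x$. Then
$$
\ddot y+2\dot y+\frac34y=\frac{3+o(1)}{4y}.
$$
At large $t$, $y$ stays in a compact subset of $(0,\infty)$, and $\dot y$ is bounded because $0\le xu'\le u$. Any sequence of translates $y(t+t_n)$ with $t_n\to\infty$ therefore has a subsequence converging to a bounded solution of the autonomous equation on the whole line.

Along that solution the function $\frac12\dot y^2+\frac38y^2-\frac34\log y$ has derivative $-2\dot y^2$. So the solution tends to the only equilibrium, $y=1$, in both directions. The function is then constant, and the solution is $y\equiv1$. Hence $y(t)\to1$, that is,
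\begin{equation}
\Delta=D\simeq\frac{2\sqrt3\,\pi}{g_c\,p}.
\label{as3}
\end{equation}

\medskip\noindent
{\bf Result 1.} {\it For all $m,\mu>0$ and $M\ge0$, the regular solutions that vanish at infinity form one continuous curve from $g=0$ to $g=g_c$. All of them have K\"all\'en-Lehmann representations. Their asymptotics is (\ref{as1}), except at the end point, where it is (\ref{as2}) for unequal masses and (\ref{as3}) for equal masses.}

\subsection{Equal masses}

Let $M=m=\mu=1$, so that $u=v$ on the branch. We first prove that
\begin{equation}
Gx<2u^2\qquad\mbox{for all }x\ge0 .
\label{key}
\end{equation}
Use $\log(1+y)\ge y/(1+y/2)$ in (\ref{loop}), and then Jensen's inequality with the weight $6\alpha(1-\alpha)$. This gives $T_1\ge5x/(30+3x)$. Since $1/u\ge1/(1+x)$,
\begin{equation}
u\ge1+\frac{5Gx}{30+3x}.
\label{lower}
\end{equation}
Hence $u^2\ge20Gx/(30+3x)$, which proves (\ref{key}) for $x<10/3$.

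For $x>3$ the same bound on the logarithm gives
$$
\frac{s+x}x\,T_s\ge\int_0^1\frac{\alpha(1-\alpha)(s+x)\,d\alpha}{\alpha s+(1-\alpha)(1+\alpha x/2)}
\ge\int_0^1\min\Big\{\frac{\alpha x}{1+\alpha x/2},\,1-\alpha\Big\}d\alpha ,
$$
because the first integrand is monotone in $s$. The last integrand is concave and vanishes at both ends. It equals $1-\alpha_0$ at the point $\alpha_0$ defined by
$$
x=\frac{2(1-\alpha_0)}{\alpha_0(1+\alpha_0)},
$$
and $\alpha_0<1/3$ for $x>3$. The integral is thus at least $(1-\alpha_0)/2$. Integration over the spectral measure of $1/u$ gives $u-1\ge(1-\alpha_0)Gx/2u$. If $Gx\ge2u^2$, it follows that $\alpha_0u\ge1$. But $G<6$ then gives
$$
\alpha_0^2u^2\le3x\alpha_0^2=\frac{6\alpha_0(1-\alpha_0)}{1+\alpha_0}<1 .
$$
This contradiction completes the proof of (\ref{key}).

Suppose now that two points of the branch, with $\bar Z>Z$, have the same $G>0$. The bounded function $\psi=(\bar u-u)/x$ satisfies $\psi(0)=0$ and
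$$
(1+A)\psi=\bar Z-Z,\qquad Af=\frac Gx\,T\Big(\frac{xf}{u\bar u}\Big).
$$
The function $Gx/(2u\bar u)$ is less than $1$ by (\ref{key}), and it tends to zero at infinity. So the positive operator $A$ has norm less than $1$ on bounded continuous functions. Then
$$
\psi=(\bar Z-Z)(1-A^2)^{-1}(1-A1)\ge(\bar Z-Z)(1-\|A\|)>0,
$$
which contradicts $\psi(0)=0$. The continuous function $G(Z)$ is therefore one-to-one, and it decreases from $G_c$ to $0$.

To bound $G_c$ from below, insert (\ref{lower}) into $1=G_c\ell(1/u)$:
$$
1\le G_c\,\ell\Big(\frac{30+3x}{30+(3+5G_c)x}\Big).
$$
The right side increases with $G_c$. At $G_c=9/2$ the argument of $\ell$ is $\frac2{17}+\frac{15}{17}(1+0.85x)^{-1}$, and
$$
\ell\Big(\frac1{1+0.85x}\Big)=\sum_{n\ge0}\frac{0.15^n}{(n+2)(n+3)}<0.181 .
$$
The right side is then less than $\frac9{34}(1+15\cdot0.181)<1$. Hence $G_c>9/2$.

It remains to describe the approach to the critical solution $u_c$. Put
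$$
\theta=\sup_x\frac{G_cx}{2u_c^2},\qquad Bf=\frac{G_c}x\,T\Big(\frac{xf}{u_c^2}\Big),\qquad t_c=\frac{T(1/u_c)}x .
$$
The function under the supremum tends to $3/8$ by (\ref{as3}). So $\|B\|\le\theta<1$ by (\ref{key}). The numbers
$$
a_1=[(1+B)^{-1}1](0),\qquad a_2=[(1+B)^{-1}t_c](0)
$$
are positive. Indeed, $(1+B)^{-1}=(1-B^2)^{-1}(1-B)$, while $(1-B)1\ge1-\theta$ and $(1-B)t_c=T(u_c^{-2})/x$.

Consider positive solutions of $u=1+Zx+GT(1/u)$, with $Z$ of either sign and no condition on $u'(0)$. Put $\tau=G-G_c$ and let $\nu=|Z|+|\tau|\to0$. We claim that
\begin{equation}
\sup_x\Big|\frac1u-\frac1{u_c}\Big|\le C\nu\quad\Longrightarrow\quad u'(0)-1=a_1Z+a_2\tau+o(\nu).
\label{resp}
\end{equation}
The function $\psi=(u-u_c)/x$ satisfies
\begin{equation}
\psi=Z+\tau t_c+\frac Gx\,T\Big(\frac1u-\frac1{u_c}\Big),
\label{psi}
\end{equation}
so $|\psi|\le C\nu$. The remainder $1/u-1/u_c+x\psi/u_c^2$ is $O(\nu)$ uniformly and $O(\nu^2)$ on compact sets. Hence $[(1+B)\psi-Z-\tau t_c]/\nu$ is bounded and tends to zero pointwise. The operator $B$ and its Neumann series preserve this kind of convergence, which proves (\ref{resp}).

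On the branch $Gx/(2uu_c)\le\sqrt\theta$. So (\ref{psi}) gives $|\psi|\le C\nu$, and the hypothesis of (\ref{resp}) holds. Since $u'(0)=1$ there,
\begin{equation}
Z\simeq c_*(G_c-G),\qquad c_*=a_2/a_1>0 .
\label{lin}
\end{equation}

\medskip\noindent
{\bf Result 2.} {\it For $M=m=\mu$, system (\ref{sde}) has exactly one solution with K\"all\'en-Lehmann representations when $g\le g_c$, and none when $g>g_c$. The critical coupling satisfies
$$
72\pi^2m^2<g_c^2<96\pi^2m^2,
$$
and $Z$ vanishes linearly at $g_c$.}

\section{Strong coupling}

\subsection{Factorization of the kernel}

We keep $M=m=\mu=1$ and look for $u=v=u_\infty(1+w)$ with $w\to0$. This requires $Z=-G/2u_\infty$. Define $r>0$, $k$ and the scaled momentum $\rho$ by
\begin{equation}
r^2u_\infty^2=4G\hat\kappa(r),\qquad k=\hat\kappa(r),\qquad\rho=rp .
\label{r}
\end{equation}
The length $r$ is the massive counterpart of the shell radius of \cite{R18}. In this section $\nabla^2$ and convolutions refer to $\rho$, and $\hat\kappa_r(\xi)=\hat\kappa(r\xi)$. The equation $u=1+Zx+GT(1/u)$ is equivalent to $u(0)=1$ together with
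\begin{equation}
k\nabla^2w+\kappa_r*w=\kappa_r*N(w),\qquad N(w)=\frac{w^2}{1+w}.
\label{weq}
\end{equation}

The symbol of the left side factorizes:
$$
\hat\kappa_r-k\xi^2=(1-\xi^2)(k+\hat e),\qquad \hat e(\xi)=\frac{\hat\kappa(r\xi)-\hat\kappa(r)}{1-\xi^2}.
$$
By (\ref{kappa}) and the identity
$$
\frac{e^{-t\xi^2}-e^{-t}}{1-\xi^2}=\int_0^te^{-s\xi^2}e^{s-t}\,ds,
$$
the kernel $e$ is a positive mixture of centered Gaussians. Its total mass is $\hat e(0)=1-k$. To solve (\ref{weq}) it is thus enough to find bounded $w$ and $F$ with
\begin{equation}
(\nabla^2+1)w=F,\qquad F=h*N(w),\qquad \hat h=\frac{\hat\kappa_r}{k+\hat e}.
\label{helm}
\end{equation}
Applying $k+e*$ recovers (\ref{weq}). In (\ref{helm}) the nonlocality acts only on the quadratic term.

The radial solution of the first equation is $w=w(0)j+{\cal G}F$, where $j=2J_1(\rho)/\rho$ and
\begin{equation}
{\cal G}F=\frac\pi{2\rho}\int_0^\rho s^2\,[Y_1(\rho)J_1(s)-J_1(\rho)Y_1(s)]\,F(s)\,ds .
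\label{green}
\end{equation}
Let $\|w\|=\sup(1+\rho)^{3/2}|w|$. The standard bounds on Bessel functions give
\begin{equation}
\|{\cal G}F\|\le C\int_0^\infty s(1+s)^{1/2}|F(s)|\,ds .
\label{gb}
\end{equation}
Whenever this integral is finite, (\ref{green}) shows that
\begin{equation}
w=a\rho^{-3/2}\cos(\rho+\varphi)+o(\rho^{-3/2})
\label{osc}
\end{equation}
for some constants $a$ and $\varphi$.

\subsection{Large coupling}

Take $r\ge2$ as the parameter. We need three bounds on $\hat h$:
\begin{equation}
0<\hat h\le1,\qquad\|\hat h\|_{L^2}\le C,\qquad|\hat h'|\le Cr .
\label{hb}
\end{equation}
For $\xi<1$ we have $k+\hat e\ge\hat\kappa_r$. For $\xi\ge1$ we have $\hat h\le\hat\kappa_r/k\le\min\{1,\xi e^{-r(\xi-1)}\}$, because $sK_1(s)$ and $e^sK_1(s)$ decrease. This proves the first two bounds.

For the third, note that $-\hat\kappa'(s)=sK_0(s)\le\hat\kappa(s)$. When $\xi\le1/2$, write $\hat h=(1-\xi^2)/(1-\sigma)$ with $\sigma=k\xi^2/\hat\kappa_r$. Here $\sigma\le1/4$ and $|\sigma'|\le1+r$. When $\xi\ge1/2$, write
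$$
\hat e=\frac r{1+\xi}\int_0^1sK_0(s)\,d\alpha,\qquad s=r(1-\alpha+\alpha\xi)\ge1 .
$$
The logarithmic derivative of $sK_0(s)$ is bounded for $s\ge1$. So those of $\hat e$ and $\hat h$ are $O(r)$, and (\ref{hb}) follows.

By (\ref{hb}), multiplication by $\hat h$ has norm at most $Cr$ on $L^2$ and on $H^1$, and hence on $H^{3/4}$. If $|n|\le(1+\rho)^{-3}$, then $(1+\rho)^{3/4}n\in L^2(\mathbb R^4)$. Therefore
\begin{equation}
\|h*n\|_{L^\infty}\le C,\qquad\|(1+\rho)^{3/4}\,h*n\|_{L^2}\le Cr,\qquad\|{\cal G}(h*n)\|\le Cr .
\label{hn}
\end{equation}
The last bound follows from the first two by (\ref{gb}) and the Cauchy-Schwarz inequality.

The conditions $u(0)=u'(0)=1$ read $u_\infty(1+w(0))=1$ and $u_\infty r^2(F(0)-w(0))=8$. Eliminating $u_\infty$ gives the closed equation
$$
w=\frac{r^2F(0)-8}{r^2+8}\,j+{\cal G}F,\qquad F=h*N(w).
$$
For large $r$, on the ball $\|w\|\le9\|j\|/r^2$ of continuous functions, we have
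$$
|N(w)-N(\bar w)|\le Cr^{-2}\|w-\bar w\|(1+\rho)^{-3}.
$$
By (\ref{hn}), the right side of the closed equation maps this ball into itself, with Lipschitz constant $O(1/r)$. Its fixed point satisfies
\begin{equation}
\|w+8r^{-2}j\|=O(r^{-3}),\qquad u_\infty=1+8r^{-2}+O(r^{-4}).
\label{large}
\end{equation}
In particular $u>0$, and $a\ne0$ in (\ref{osc}).

The map is continuous in $r$: $h*n$ is continuous in $L^\infty$ by dominated convergence, and the tail of (\ref{gb}) is controlled by (\ref{hn}). So the fixed point is continuous in $r$. Then $G=r^2u_\infty^2/4\hat\kappa(r)$ is continuous, with $\log G\simeq r$, and it takes all sufficiently large values.

\subsection{The vicinity of the critical point}

Now let $\tau=G-G_c>0$ be small. Here $w$ is not small, since $w(0)$ is close to $-1$. We solve a truncated equation by the Schauder-Tychonoff theorem, and then show that the truncation has no effect.

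Let $U_*$ be the solution of $\nabla^2U=1/U-1$ with $U_*=\rho/\sqrt3+O(\rho^2)$, constructed in the Appendix. Choose $\eta\in(0,1-\theta)$, then $c_0\in(0,\frac12)$ and $C_0\ge3$, such that
\begin{equation}
U_*>\min\{(1-\eta)\rho/\sqrt3,\,c_0\}\quad(\rho>0),\qquad\|U_*-1\|<C_0 .
\label{room}
\end{equation}
Let $Z$ range over ${\cal I}=[-2c_*\tau,-c_*\tau/2]$. Define $u_\infty=-G/2Z$, and define $r$ by (\ref{r}). Then $r$ and $1/u_\infty$ are of order $\tau$, and $ru_\infty\to2\sqrt{G_c}$. By (\ref{as3}),
\begin{equation}
c(r+\rho)\le u_c/u_\infty\le C(r+\rho),\qquad u_c/u_\infty\to\rho/\sqrt3\quad(\tau\to0),
\label{match}
\end{equation}
where the convergence is locally uniform in $\rho$.

{\it The truncated equation.} Let $\tilde w(\rho)$ be the point nearest to $w(\rho)$ in the interval of numbers $y$ with
$$
|y|\le C_0(1+\rho)^{-3/2},\qquad1+y\ge\min\{(1-\eta)u_c/u_\infty,\,c_0\}.
$$
Then $N(\tilde w)$ is bounded at fixed $\tau$. Uniformly in $w$ and $\tau$,
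$$
|N(\tilde w)|\le C\Omega,\qquad\Omega=\min\{\rho^{-1},\rho^{-3}\}.
$$
For $0\le s<4$, the average of $\rho^{-s}$ over any ball in $\mathbb R^4$ is at most $C_s$ times its value at the center. A radially decreasing kernel is a mixture of ball averages. Hence $\kappa_r*\Omega\le C\Omega$ and $e*\Omega\le C(1-k)\Omega$. Since $k\to1$, the Neumann series for $(k+e*)^{-1}$ converges both in $L^\infty$ and with the weight $\Omega$. So $|h*N(\tilde w)|\le C\Omega$.

Put $f=(1-w+N(\tilde w))/u_\infty$ and consider the map
\begin{align*}
w&\mapsto(1/u_\infty-1)j+{\cal G}(h*N(\tilde w)),\\
Z&\mapsto\mbox{the point of ${\cal I}$ nearest to }1-G\ell(f).
\end{align*}
By (\ref{gb}) and the formula $w'=\rho^{-3}\int_0^\rho s^3(F-w)\,ds$, every image $w$ has norm and Lipschitz constant below a fixed number. The functions with these two bounds form a convex set, compact under locally uniform convergence. The map is continuous by dominated convergence, so it has a fixed point.

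At a fixed point put $u=u_\infty(1+w)$ and $\tilde u=u_\infty(1+\tilde w)$. Reversing the steps of section 4.1 gives
$$
u=1+Zx+G\,Tf,\qquad f=\frac1{\tilde u}+\frac{\tilde w-w}{u_\infty}=\frac1{\tilde u}+O(\tau).
$$

{\it Small $\rho$.} For $\rho$ below a small fixed number, $u_c/u_\infty-1$ lies in the truncation interval and $\tilde u\ge(1-\eta)u_c$. In particular $|\tilde u-u_c|\le|u-u_c|$ there. For larger $\rho$, both $1/\tilde u$ and $1/u_c$ are $O(\tau)$. So for all momenta
$$
\Big|f-\frac1{u_c}\Big|\le\frac{|u-u_c|}{(1-\eta)u_c^2}+C\tau .
$$
The bounded function $\psi=(u-u_c)/x$ obeys (\ref{psi}) with $f$ in place of $1/u$. Therefore
$$
\sup|\psi|\le C\tau+\frac G{G_c}\,\frac\theta{1-\eta}\,\sup|\psi| .
$$
For small $\tau$ the last coefficient stays below a constant less than $1$, and so
\begin{equation}
|u-u_c|\le C\tau x\le C\rho\,u_c,\qquad|f-1/u_c|\le C\tau .
\label{inner}
\end{equation}
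It follows that $\tilde w=w$ for $\rho\le\rho_1$, where $\rho_1>0$ is independent of $\tau$.

{\it The remaining $\rho$.} Any sequence of fixed points with $\tau\to0$ has a subsequence along which $w\to W$ locally uniformly. The kernels $\kappa_r$ form an approximate identity, and the weighted norm of $e*$ tends to zero. Hence $h*N(\tilde w)\to N(\tilde W)$ for each $\rho>0$, where $W$ is truncated with the limit in (\ref{match}). The convergence is dominated by $C\Omega$, so (\ref{gb}) gives
$$
\|w-W\|\to0,\qquad\nabla^2W=N(\tilde W)-W\quad(\rho>0).
$$
By (\ref{match}) and (\ref{inner}), $1+W=\rho/\sqrt3+O(\rho^2)$. The local uniqueness proved in the Appendix gives $1+W=U_*$ near zero. By (\ref{room}), $U_*-1$ solves the same truncated differential equation as $W$, and that equation is locally Lipschitz for $\rho>0$. So $1+W=U_*$ everywhere.

The limit does not depend on the subsequence, and thus
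\begin{equation}
\|u/u_\infty-U_*\|\to0\qquad(\tau\to0).
\label{scaling}
\end{equation}
The strict inequalities (\ref{room}) now give $\tilde w=w$ for $\rho\ge\rho_1$ as well. So $u>0$ and $f=1/u$. Also $a\ne0$ in (\ref{osc}), because this holds for $U_*-1$.

{\it Normalization.} By (\ref{inner}) we may apply (\ref{resp}):
$$
1-G\ell(1/u)-Z=1-u'(0)=-a_1(Z+c_*\tau)+o(\tau).
$$
This is positive at the left end of ${\cal I}$ and negative at the right end, so the fixed point cannot have $Z$ at either end. Hence $Z=1-G\ell(1/u)$, which is (\ref{Z}). It also follows that $Z\simeq-c_*\tau$.

\medskip\noindent
{\bf Result 3.} {\it For $M=m=\mu$ there are $g_1>g_c$ and $g_2<\infty$ such that, for $g_c<g<g_1$ and for $g>g_2$, system (\ref{sde}) has a regular solution with
$$
\Delta^{-1}=D^{-1}=u_\infty\Big[1+\frac{a\cos(rp+\varphi)}{(rp)^{3/2}}+o(p^{-3/2})\Big],\qquad a\ne0 .
$$
As $g\downarrow g_c$, relation (\ref{lin}) holds with the same constant $c_*$, the limit $\Delta(\infty)=-2Z/G$ vanishes linearly, and the solution has the scaling form (\ref{scaling}). As $g\to\infty$,
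$$
u_\infty-m^2\simeq\frac{8m^2}{\log^2(g^2/m^2)},\qquad r\simeq\frac1m\log\frac{g^2}{m^2}.
$$}

\section{Unequal masses}

Let $m,\mu>0$ and $M\ge0$ be arbitrary again. Consider a regular solution off the spectral branch, say with $Z_\chi<0$. Denote the limits of the propagators by $\Delta_\infty$ and $D_\infty$. By (\ref{sys}),
$$
0\le\lim\frac ux=Z_\phi+\frac G2D_\infty,\qquad0\le\lim\frac vx=Z_\chi+\frac G2\Delta_\infty .
$$
Hence $\Delta_\infty>0$. So $u$ is bounded and $Z_\phi=-GD_\infty/2$. If $D_\infty$ were zero, then $u=m^2+G\,TD$ with $D\ge c/(1+x)$, and $u$ would be unbounded. Therefore $D_\infty>0$ and $Z_\chi=-G\Delta_\infty/2$.

The functions $U=\Delta_\infty u$ and $V=D_\infty v$ tend to $1$. With $c_1=4G\Delta_\infty D_\infty$, they satisfy
$$
\nabla^2U=c_1(\kappa*V^{-1}-1),\qquad\nabla^2V=c_1(\kappa*U^{-1}-1).
$$
So $W=U-V$ satisfies
\begin{equation}
\nabla^2W=\kappa*(QW),\qquad Q=\frac{c_1}{UV},
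\label{W}
\end{equation}
and $Q$ lies between two positive constants. We show that $W=0$.

Let $b=\sup Q$ and $\beta=1-Q/b$, so that $0\le\beta\le\beta_0<1$. Define the kernel $E$ by
$$
\hat E=\frac{b\hat\kappa}{\xi^2+b\hat\kappa}\in(0,1].
$$
We need the bound
\begin{equation}
\int d^4p\,(1+|p|)^{5/2}|E(p)|<\infty .
\label{mom}
\end{equation}
For $M=0$, $E$ is integrable and decays exponentially. For $M>0$, $\hat E$ and its derivatives decay exponentially. Near zero, $\hat\kappa=f_1(\xi^2)+\xi^2f_2(\xi^2)\log\xi$ with analytic $f_1,f_2$. So the derivatives of $1-\hat E=\xi^2/(\xi^2+b\hat\kappa)$ up to order five are $O(\xi^{-1}|\log\xi|)$. Thus $\hat E\in H^5(\mathbb R^4)$, and (\ref{mom}) follows from the Cauchy-Schwarz inequality.

Apply $1-E*$ to (\ref{W}) and use $b(\kappa-E*\kappa)=-\nabla^2E$. The result is that $W-E*(\beta W)$ is harmonic. It vanishes at infinity, so $W=E*(\beta W)$.

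Let $\omega=(1+|p|/R)^{-5/2}$, which belongs to $L^2(\mathbb R^4)$. It satisfies
$$
|\omega(p)-\omega(q)|\le\omega(q)\big[(1+|p-q|/R)^{5/2}-1\big].
$$
Plancherel's theorem and Young's inequality give
$$
\|\omega W\|_{L^2}\le\beta_0(1+\epsilon_R)\|\omega W\|_{L^2},\qquad
\epsilon_R=\int d^4p\,|E|\,\big[(1+|p|/R)^{5/2}-1\big].
$$
By (\ref{mom}), $\epsilon_R\to0$ as $R\to\infty$. Hence $W=0$, and $u/v$ is constant. The normalization $u'(0)=v'(0)=1$ then forces $u=v$ and $m=\mu$.

\medskip\noindent
{\bf Result 4.} {\it For $\mu=m$ every regular solution has $\Delta=D$. For $\mu\ne m$ every regular solution lies on the spectral branch, so neither propagator tends to a nonzero constant. In particular, by (\ref{crude}), for $M=m\ne\mu$ there is no regular solution when $g^2\ge96\pi^2m^2$.}

\medskip
This contradicts the unequal-mass strong-coupling solution of \cite{R13}, so we add a direct check at $M=0$. For $\mu>m$ the difference $d=\hat u-\hat v$ satisfies
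$$
(xd)''=2(m^{-2}-\mu^{-2})+\frac{\gamma\,d}{\hat u\hat v},\qquad d(0)=0 .
$$
As long as $\hat u$ and $\hat v$ are positive, this gives $d\ge(m^{-2}-\mu^{-2})x$. A positive solution therefore has $\Delta\to0$ and $v/x\to1-G/2m^2$. This is impossible for $g^2>32\pi^2m^2$.

The constant pair found in \cite{R13} does solve the differential equations, but the normalized solution does not approach it. The linearization about that pair splits into a Bessel equation and a modified Bessel equation, and the latter has an exponentially growing mode.

\section{Conclusions}

For equal masses, the change of asymptotic behavior from $1/p^2$ through $1/p$ to a constant is a property of the two-particle approximation itself. The transition is continuous, and $Z$ passes linearly through zero. The massless integration approximation gives the correct scaling function $U_*$ above the transition. However, it underestimates $g_c^2$ by a factor between $9/4$ and $3$. It also fails at large coupling, where it gives $u_\infty-m^2\sim g^{-2}$, while the solutions of Result 3 have $u_\infty-m^2\sim1/\log^2g^2$. The constant phase requires exactly equal masses, and it has no K\"all\'en-Lehmann representation.

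Three points are not proved here.
\begin{enumerate}
\item For the massive kernel we have not shown that the two intervals in Result 3 join. For $M=0$ the whole strong-coupling region is covered in the Appendix.
\item For the massive kernel we have not shown that asymptotically constant solutions are unique, or that they are absent below $g_c$.
\item For $M=m\ne\mu$ we have not shown that $g$ is monotone along the spectral branch. The branch is therefore not excluded from entering the range $g_c^2<g^2<96\pi^2m^2$.
\end{enumerate}
All results concern the truncated system (\ref{sde}). Whether they persist in the three-particle approximation is a separate question.

\section*{Appendix}

We study the radial equation
\begin{equation}
U''+\frac3\rho U'=\frac1U-1 .
\label{ode}
\end{equation}
Let $SF=\int_0^\rho ds\,s^{-3}\int_0^s t^3F(t)\,dt$, so that $S1=\rho^2/8$ and $S(1/\rho)=\rho/3$. The solutions we need are those of $U=U(0)+S(1/U-1)$. For $U(0)>0$, local existence and uniqueness follow by Picard iteration.

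For $U(0)=0$ put $U=\rho/\sqrt3+\rho^2Y$. Then
$$
Y=-\frac18-\frac1{\rho^2}\,S\Big(\frac{3Y}{1+\sqrt3\,\rho Y}\Big).
$$
On any ball $\sup|Y|\le R$ with $R\ge1$, and on a short enough interval, the right side is a contraction with constant close to $3/8$. This defines $U_*$ and proves its local uniqueness.

To continue these solutions, put $W=U-1$ and $P=U-1-\log U$. The energy ${\cal E}=\frac12U'^2+P$ satisfies ${\cal E}'=-3U'^2/\rho$. So, away from $\rho=0$, $U$ stays in a compact subset of $(0,\infty)$, and the solution is global. On this set $W^2$ is comparable to $P$.

The function $H={\cal E}+3WU'/2\rho$ equals ${\cal E}(1+O(1/\rho))$, and
$$
H'=-\frac3{2\rho}\Big(U'^2+\frac{W^2}U\Big)-\frac{6WU'}{\rho^2}.
$$
Hence $H'\le-cH/\rho$ at large $\rho$, and $W$ decays as some power of $\rho$. It follows that $W^2/U=2P(1+O(\rho^{-c}))$. Unless $U\equiv1$, we then have
$$
H'/H=-3/\rho+O(\rho^{-1-c}),
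$$
so $\rho^3{\cal E}$ has a positive limit. Thus $\|W\|<\infty$. Since $(\nabla^2+1)W=N(W)$, formula (\ref{green}) gives (\ref{osc}) for $W$, with $a^2=2\lim\rho^3{\cal E}>0$.

For $M=0$, $\mu=m$ and any $G>2m^2$, equation (\ref{weq}) is exactly (\ref{ode}), with $U=u/u_\infty$ and $U(0)=1-2m^2/G>0$. The argument above therefore also proves the constant asymptotics that \cite{R13,R18} obtained for this equation by linearization.

\end{document}
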